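\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}_{1/2}}
\newcommand{\GL}{\widehat{G}_L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
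\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The equivariant RNP for arbitrary groups]{The equivariant Radon--Nikod\'ym property for arbitrary topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, Doucha, Jung and Raunig defined an equivariant Radon--Nikod\'ym property, the $G$-RNP, for Banach spaces with an isometric action of a topological group $G$. They showed that it is the classical RNP when $G$ is locally compact and $\sigma$-compact. We determine all the groups for which the two properties agree. These are the groups all of whose continuous isometric actions on complete metric spaces admit a quasi-invariant Radon measure with norm-continuous translates. For a Polish group this means that the left completion carries a quasi-invariant probability measure. For every other group, some $G$-Banach space with the $G$-RNP contains $C[0,1]$. This happens for $S_\infty$, for the isometry groups of the spaces $L_p$, $1\leq p<\infty$, and for all abelian Polish groups that are not locally compact. On the other hand, the two properties agree for some Polish group that is not locally compact. We also prove an equivariant Lewis--Stegall theorem valid for every group.
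\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space $X$ has the Radon--Nikod\'ym property (RNP) when every operator from an $L_1$-space into $X$ is given by integration against a bounded $X$-valued function. Much of the strength of this notion comes from its geometric descriptions, such as dentability of all bounded sets; see \cite{DU}.

Dantas, Doucha, Jung and Raunig \cite{DDJR} recently began the study of this circle of ideas in the presence of a continuous action of a topological group $G$ by linear isometries. Their central notion, the $G$-RNP, asks for representability only of the $G$-equivariant operators. The RNP obviously implies the $G$-RNP. One of the main results of \cite{DDJR} is the converse for locally compact $\sigma$-compact groups, proved there through equivariant martingales and dentability. Their argument needs a group with a free action of a special kind on a measure space, and \cite{DDJR} contains no example separating the two properties. This leaves a basic question. Is the $G$-RNP ever a new property, and if so, for which groups? The question concerns in particular the full isometry groups of classical spaces, which are among the main examples of \cite{DDJR} and are rarely locally compact.

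We answer this question for all topological groups. Say that $G$ has \emph{property $\QQ$} if every nonempty complete metric space on which $G$ acts continuously by isometries carries a quasi-invariant Radon probability measure whose translates vary continuously in the total variation norm. Precise definitions are given in Sections~\ref{sec:prelim} and~\ref{sec:def}.

\medskip
\noindent\textbf{Main results.}
\begin{enumerate}
\item The $G$-RNP and the RNP agree for all $G$-Banach spaces if and only if $G$ has property $\QQ$. A Polish group has property $\QQ$ if and only if its left completion carries a quasi-invariant probability measure.
\item If $G$ fails property $\QQ$, then every Banach space with a monotone basis is isometric to a $1$-complemented subspace of a $G$-Banach space with the $G$-RNP. In particular, one such $G$-Banach space contains all separable Banach spaces.
\item A locally compact group has property $\QQ$ exactly when it is $\sigma$-compact. A Polish group with a complete left-invariant metric has it exactly when it is locally compact. The groups $S_\infty$ and $\Iso(L_p)$, $1\leq p<\infty$, fail it. Nevertheless, some Polish group that is not locally compact has property $\QQ$.
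\item For every $G$, an equivariant operator on $L_1$ is representable if and only if it factors equivariantly through a $G$-Banach space with the RNP.
\end{enumerate}
\medskip

Thus there is no intermediate behaviour. Depending on the group, the $G$-RNP either is the RNP or excludes no separable subspace at all. The last statement in (3) shows that the dividing line is not local compactness. Result (4) replaces the equivariant factorization through $\ell_1$, which was shown to fail in \cite[Proposition~5.5]{DDJR}.

The main work lies in (2). Given a metric space $M$ and a Banach space $Y$ with a basis, we build a space $X(M,Y)$ that contains a copy of $Y$ over each point of $M$. Its $n$-th coordinate distinguishes points of $M$ only down to a scale that tends to zero with $n$. We show that each bounded divergent coordinate series leaves behind a nonzero Radon measure on $M$, in a way that commutes with all isometries of $M$. A non-representable equivariant operator into $X(M,Y)$ therefore produces a quasi-invariant measure.

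Several ideas come from earlier work. The coordinates of $X(M,Y)$ are Lipschitz-free spaces over snowflaked metric spaces. Such spaces were studied by Kalton \cite{Kalton}, and we rely on the theorem of Aliaga, Gartland, Petitjean and Proch\'azka \cite{AGPP} that they have the RNP. When $M$ is the Cantor set and $Y=c_0$, our space is a relative of Rosenthal's stopping time space, whose study also involves measures on the set of branches; see \cite{Apa}. The way in which we extract compactness from a quasi-invariant measure is the classical one behind the Mackey--Weil converse to Haar's theorem \cite{Mackey}.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:def} introduces property $\QQ$. The two directions of (1) are proved in Sections~\ref{sec:positive} and~\ref{sec:negative}, the latter together with (2). Section~\ref{sec:groups} proves (3), and Section~\ref{sec:LS} proves (4). Section~\ref{sec:summary} collects the conclusions and states two problems.

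\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\Sigma,\mu)$ be a finite measure space. A bounded operator $T\colon L_1(\mu)\to X$ is \emph{representable} if there is a bounded strongly measurable $\varphi\colon\Omega\to X$ such that
\[
Tf=\int_\Omega f\varphi\,d\mu\qquad (f\in L_1(\mu)).
\]
In that case $\|\varphi\|\leq\|T\|$ almost everywhere. The space $X$ has the RNP if and only if all such operators are representable. It suffices to test $L_1[0,1]$, so the RNP is determined by the separable subspaces \cite{DU}.

\medskip
\noindent\textbf{Notation.} Banach spaces are real and topological groups are Hausdorff. A \emph{$G$-Banach space} is a Banach space with a continuous action of $G$ by linear isometries. A \emph{$G$-metric space} is a nonempty complete metric space with a continuous action of $G$ by isometries. A \emph{Radon measure} is a finite positive Borel measure that is inner regular with respect to compact sets. The norm of a signed measure is its total variation, and $g_*\nu(B)=\nu(g^{-1}B)$.

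Suppose that $G$ acts continuously on $L_1(\mu)$ by positive linear isometries. Then $\int g\cdot f\,d\mu=\int f\,d\mu$. By the Banach--Lamperti theorem, each $g$ induces an automorphism $A\mapsto gA$ of the measure algebra, and $g\cdot(f\mathbf 1_A)=(g\cdot f)\mathbf 1_{gA}$. The $G$-RNP is defined in \cite{DDJR} by means of vector measures. By \cite[Corollary~3.15 and Proposition~3.25]{DDJR} it is equivalent to the following condition, which we take as the definition.

\begin{definition}
A $G$-Banach space $X$ has the \emph{$G$-RNP} if, for every finite measure $\mu$ and every continuous action of $G$ on $L_1(\mu)$ by positive linear isometries, each bounded $G$-equivariant operator $L_1(\mu)\to X$ is representable.
\end{definition}

Such an action need not come from an action on the points of $\Omega$. The next lemma is the form of equivariance of representing functions that we shall use; compare \cite[Section~3]{DDJR}.

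\begin{lemma}\label{lem:change}
Let $Z$ be a $G$-Banach space and let $T\colon L_1(\mu)\to Z$ be an equivariant operator represented by $\varphi$. For all $g\in G$, $f\in L_1(\mu)$ and bounded Borel functions $\psi\colon Z\to\R$,
\begin{equation}\label{eq:change}
\int_\Omega (g\cdot f)(\omega)\,\psi(\varphi(\omega))\,d\mu(\omega)=\int_\Omega f(\omega)\,\psi(g\cdot\varphi(\omega))\,d\mu(\omega).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is measurable with separable range. Fix $g$. We claim that, for every Borel set $B\subseteq Z$,
\begin{equation}\label{eq:sets}
\varphi^{-1}(gB)=g\big(\varphi^{-1}(B)\big)\quad\text{modulo null sets}.
\end{equation}
Let $B$ first be a closed ball. Modulo null sets, $\varphi^{-1}(B)$ is the largest set $A$ such that $Tf\in B$ for all probability densities $f$ supported in $A$. Indeed, $\varphi^{-1}(B)$ has this property by convexity. If $\varphi\notin B$ on a part of $A$ of positive measure, then on a smaller part of positive measure $\varphi$ lies in a closed ball disjoint from $B$, and so does its average. Now $g$ commutes with $T$ and maps the densities supported in $A$ onto those supported in $gA$. This gives \eqref{eq:sets} for closed balls.

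The sets satisfying \eqref{eq:sets} form a $\sigma$-algebra. An open set agrees with a countable union of closed balls on the separable ranges of $\varphi$ and $g^{-1}\cdot\varphi$. This proves the claim.

Finally, \eqref{eq:sets} yields \eqref{eq:change} for $\psi=\mathbf 1_{gB}$. The general case follows by uniform approximation.
\end{proof}

Let $(M,d)$ be a complete metric space. We write $\HH(M)$ for the algebra of bounded functions $h\colon M\to\R$ such that
\[
[h]:=\sup_{m\neq m'}\frac{|h(m)-h(m')|}{d(m,m')^{1/2}}<\infty .
\]
It is a lattice and contains the bounded Lipschitz functions. Let $\FF(M)$ be the completion of the space of finite combinations of point masses $\delta_m$ under the norm
\[
\Big\|\sum_i a_i\delta_{m_i}\Big\|=\sup\Big\{\sum_i a_ih(m_i):\ \|h\|_\infty\leq1,\ [h]\leq1\Big\}.
\]
This is the Lipschitz-free space over $(M,\min\{2,d^{1/2}\})$ with an extra base point at distance $1$ from all points of $M$. That metric space is complete. Like every snowflake, it is purely $1$-unrectifiable, that is, it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure. By \cite[Theorem~C]{AGPP}, the free space over any complete purely $1$-unrectifiable metric space has the RNP and the Schur property. We thus have the following.

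\begin{theorem}[\cite{AGPP}]\label{thm:AGPP}
For every complete metric space $M$, the space $\FF(M)$ has the RNP and the Schur property.
\end{theorem}

For a finite set $F\subseteq M$ and $r>0$, put
\[
\chi_{F,r}(m)=\min\{1,\max\{0,\,2-\dist(m,F)/r\}\},\qquad \chi_{\emptyset,r}=0.
\]
This function equals $1$ where $\dist(m,F)\leq r$ and vanishes where $\dist(m,F)\geq 2r$. Moreover $[\chi_{F,r}]\leq r^{-1/2}$. We need the following version of the Riesz representation theorem.

\begin{lemma}\label{lem:riesz}
Let $\Lambda$ be a positive linear functional on $\HH(M)$. Suppose that for all $r,\eps>0$ there is a finite $F\subseteq M$ with $\Lambda(1-\chi_{F,r})\leq\eps$. Then $\Lambda$ is integration against a unique Radon measure on $M$.
\end{lemma}

\begin{proof}
The uniform closure of $\HH(M)$ is $C(\widetilde M)$ for a compactification $\widetilde M$ of $M$. So $\Lambda$ is given by a Radon measure $\widetilde\nu$ on $\widetilde M$. Given $\eps>0$, choose $\chi_k=\chi_{F_k,1/k}$ with $\Lambda(1-\chi_k)\leq 2^{-k}\eps$ for $k\geq1$, and extend these functions to $\widetilde M$. The complement of the compact set $L=\bigcap_k\{\chi_k\geq1/2\}$ has measure at most $2\eps$.

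Each point of $L$ is the limit of an ultrafilter on $M$. For every $k$ this ultrafilter contains $\{\chi_k>0\}\cap M$, and hence contains a ball of radius $2/k$. It is therefore Cauchy and converges in $M$. Thus $L\subseteq M$, and $\widetilde\nu$ is carried by a $\sigma$-compact subset of $M$. Uniqueness holds because bounded Lipschitz functions determine Radon measures.
\end{proof}

\section{Definitions, basic properties and examples}\label{sec:def}

\subsection{$G$-measures and property $\QQ$}

\begin{definition}
A \emph{$G$-measure} on a $G$-metric space $M$ is a nonzero Radon measure $\nu$ such that $g_*\nu\ll\nu$ for all $g\in G$ and the map $g\mapsto g_*\nu$ is norm-continuous. The group $G$ has \emph{property $\QQ$} if every $G$-metric space carries a $G$-measure.
\end{definition}

The following $G$-metric spaces connect this notion with Banach spaces.

\begin{example}\label{ex:emb}
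Let $X$ be a $G$-Banach space and $Z\subseteq X$ a separable closed subspace, not necessarily invariant. Let $\Emb(Z,X)$ be the set of linear isometric embeddings of $Z$ into $X$. Fix a dense sequence $(z_i)$ in the unit ball of $Z$. The metric $\sum_i2^{-i}\|mz_i-m'z_i\|$ is complete and induces pointwise convergence. With $G$ acting by composition, $\Emb(Z,X)$ is a $G$-metric space.
\end{example}

\begin{lemma}\label{lem:basic}
Let $\nu$ be a $G$-measure on a $G$-metric space $M$.
\begin{enumerate}[label=(\alph*)]
\item The image of $\nu$ under a continuous equivariant map into a $G$-metric space is a $G$-measure.
\item There are a compact set $K\subseteq M$ and a neighbourhood $U$ of $1_G$ such that $gK\cap K\neq\emptyset$ for all $g\in U$.
\item The formula $(g\cdot f)\nu=g_*(f\nu)$ defines a continuous action of $G$ on $L_1(\nu)$ by positive linear isometries.
\end{enumerate}
\end{lemma}

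\begin{proof}
Assume that $\nu(M)=1$. Part (a) is immediate. For (b), take $K$ with $\nu(K)>2/3$ and put $U=\{g:\|g_*\nu-\nu\|<1/3\}$. If $g\in U$, then $\nu(g^{-1}K)>1/3$, so $g^{-1}K$ meets $K$.

In (c) only continuity needs an argument. It suffices to check it at bounded Lipschitz functions $h$, which are dense in $L_1(\nu)$. Since $g_*(h\nu)=(h\circ g^{-1})\,g_*\nu$, we have
\[
\|g\cdot h-h\|_1\leq\|h\|_\infty\|g_*\nu-\nu\|+\int_M|h\circ g^{-1}-h|\,d\nu .
\]
As $g\to1_G$, we have $g^{-1}m\to m$ uniformly on compact sets, so both terms tend to $0$.
\end{proof}

\subsection{The left completion of a Polish group}

Let $G$ be Polish. Its \emph{left completion} $\GL$ is its completion for a compatible left-invariant metric. Left translations extend to $\GL$ and make it a $G$-metric space. A measure $\nu$ is \emph{quasi-invariant} if $g_*\nu\ll\nu$ for all $g\in G$.

\begin{proposition}\label{prop:polish}
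A Polish group $G$ has property $\QQ$ if and only if $\GL$ carries a quasi-invariant Borel probability measure.
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, let $\nu$ be such a measure. It is Radon because $\GL$ is Polish. The left-invariant pseudometric $\rho(g,g')=\|g_*\nu-g'_*\nu\|$ on $G$ is separable, as $L_1(\nu)$ is. Its closed balls are closed in $G$, since $\rho(\cdot,g')$ is a supremum of continuous functions. By Baire's theorem, for each $\eps>0$ some closed $\rho$-ball of radius $\eps$ has nonempty interior. By left invariance, $\rho(g,1_G)\leq2\eps$ on a neighbourhood of $1_G$. So $\nu$ is a $G$-measure.

Now let $M$ be any $G$-metric space and $m\in M$. Since $d(gm,g'm)=d(m,g^{-1}g'm)$, the map $g\mapsto gm$ is left uniformly continuous. It extends to a continuous equivariant map $\GL\to M$, and Lemma~\ref{lem:basic}(a) applies.
\end{proof}

\section{Consequences of the existence of $G$-measures}\label{sec:positive}

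In this section we prove the easier half of the characterization.

\begin{theorem}\label{thm:positive}
If $G$ has property $\QQ$, then every $G$-Banach space with the $G$-RNP has the RNP.
\end{theorem}

As the RNP is separably determined, this follows from the next proposition.

\begin{proposition}\label{prop:positive}
Let $X$ be a $G$-Banach space with the $G$-RNP and let $Z\subseteq X$ be a separable closed subspace. If $\Emb(Z,X)$ carries a $G$-measure, then $Z$ has the RNP.
\end{proposition}

\begin{proof}
Let $\nu$ be a $G$-measure on $M=\Emb(Z,X)$ and let $T\colon L_1[0,1]\to Z$ be bounded. Denote Lebesgue measure by $\lambda$, and identify $L_1(\nu\times\lambda)$ with $L_1(\nu;L_1[0,1])$. By Lemma~\ref{lem:basic}(c), the rule $g\cdot(f\otimes h)=(g\cdot f)\otimes h$ defines a continuous action on this space by positive linear isometries. Define a bounded operator $\widetilde T\colon L_1(\nu\times\lambda)\to X$ by
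\[
\widetilde TF=\int_M m\big(T(F(m))\big)\,d\nu(m).
\]
It is equivariant, because
\[
\widetilde T\big((g\cdot f)\otimes h\big)=\int_M m(Th)\,d\big(g_*(f\nu)\big)(m)=\int_M f(m)\,g\cdot m(Th)\,d\nu(m)=g\cdot\widetilde T(f\otimes h).
\]
Hence $\widetilde T$ is represented by a bounded strongly measurable $\Phi\colon M\times[0,1]\to X$.

Fix $h\in L_1[0,1]$. Testing with $f\otimes h$ for all $f$ gives
\begin{equation}\label{eq:fubini}
m(Th)=\int_0^1h(s)\Phi(m,s)\,ds
\end{equation}
for $\nu$-almost every $m$. Choose $m$ such that $\Phi(m,\cdot)$ is strongly measurable and \eqref{eq:fubini} holds for a countable dense set of functions $h$. Then \eqref{eq:fubini} holds for all $h$. By Lebesgue's differentiation theorem, $\Phi(m,s)$ lies in the closed subspace $m(Z)$ for almost every $s$. Therefore $s\mapsto m^{-1}\Phi(m,s)$ represents $T$.
\end{proof}

\section{Consequences of the absence of $G$-measures}\label{sec:negative}

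This section contains the main construction of the paper.

\begin{theorem}\label{thm:negative}
Suppose that some $G$-metric space $M$ carries no $G$-measure, and let $Y$ be a Banach space with a monotone basis. Then there is a $G$-Banach space with the $G$-RNP that contains a $1$-complemented isometric copy of $Y$. It is separable if $M$ is.
\end{theorem}

We first define the space. We then attach measures to divergent series in it, and finally apply this to the coordinates of an equivariant operator. Until the proof of Theorem~\ref{thm:negative}, $M$ is an arbitrary $G$-metric space.

\subsection{The space $X(M,Y)$}

Let $(e_n)_{n\geq1}$ be a normalized monotone basis of $Y$, with coordinate functionals $e_n^*$. A \emph{test function} is a map $u\colon M\to Y^*$ of the form $u(m)=\sum_nu_n(m)e_n^*$, where only finitely many of the functions $u_n$ are nonzero, such that
\[
\|u(m)\|\leq1\quad(m\in M)\qquad\text{and}\qquad[u_n]\leq n\quad(n\geq1).
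\]
Note that $|u_n(m)|=|u(m)(e_n)|\leq1$. The set $\TT$ of test functions is convex, symmetric and invariant under the isometries of $M$. For $N\geq1$, let $\TT_N$ consist of those $u\in\TT$ with $u_n=0$ for all $n\leq N$.

Consider the finite sums $x=\sum_i\delta_{m_i}\otimes y_i$, where $m_i\in M$ and $y_i\in\operatorname{span}\{e_n:n\geq1\}$. Put
\[
\langle x,u\rangle=\sum_iu(m_i)(y_i),\qquad\|x\|=\sup_{u\in\TT}\langle x,u\rangle .
\]
This is a norm, and $X=X(M,Y)$ denotes the completion. The pairing $\langle x,u\rangle$ extends to all $x\in X$ and all scalar multiples $u$ of test functions. These multiples include $hu$ for $h\in\HH(M)$ and $u\in\TT$.

\begin{lemma}\label{lem:space}
The space $X$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The rule $g\cdot(\delta_m\otimes y)=\delta_{gm}\otimes y$ makes $X$ a $G$-Banach space.
\item The closed subspaces $X_n$ spanned by $\{\delta_m\otimes e_n:m\in M\}$ form a Schauder decomposition of $X$. The partial sum projections $P_N$ are equivariant contractions.
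\item Each $X_n$ has the RNP.
\item For each $m\in M$, the map $y\mapsto\delta_m\otimes y$ extends to an isometry of $Y$ onto a $1$-complemented subspace of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The action is isometric because $\TT$ is invariant. It is continuous because $\|(\delta_m-\delta_{m'})\otimes e_n\|\leq n\,d(m,m')^{1/2}$.

(b) By monotonicity of the basis, $\sum_{n\leq N}u_ne_n^*\in\TT$ whenever $u\in\TT$. So the natural projections $P_N$ are contractions. They commute with the action and converge to the identity on a dense subspace.

(c) If $u\in\TT$, then $u_n/n$ is bounded by $1$ and $[u_n/n]\leq1$. Conversely, if $\|h\|_\infty\leq1$ and $[h]\leq1$, then $\frac12he_n^*\in\TT$, since $\|e_n^*\|\leq2$. Hence $\frac12\|a\|\leq\|a\otimes e_n\|\leq n\|a\|$ for finitely supported $a\in\FF(M)$. So $X_n$ is isomorphic to $\FF(M)$, and Theorem~\ref{thm:AGPP} applies.

(d) Clearly $\|\delta_m\otimes y\|\leq\|y\|$. The constant test functions norm $Y$, again by monotonicity. Hence $\sum_i\delta_{m_i}\otimes y_i\mapsto\sum_iy_i$ is a contraction from $X$ to $Y$. It is a left inverse of $y\mapsto\delta_m\otimes y$.
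\end{proof}

The H\"older constants allowed in $\TT_N$ are large when $N$ is large. Consequently, such test functions can be patched together by a fixed partition of unity at almost no cost.

\begin{lemma}\label{lem:patch}
Let $h_1,\dots,h_k\in\HH(M)$ satisfy $\sum_j|h_j|\leq1$, and put $C=\sum_j[h_j]$. If $u^1,\dots,u^k\in\TT_N$, then $\sum_jh_ju^j\in(1+C/N)\,\TT_N$.
\end{lemma}

\begin{proof}
The sum has norm at most $1$ at each point. For $n>N$, its $n$-th coordinate changes between $m$ and $m'$ by at most
\[
\sum_j|h_j(m)|\,|u^j_n(m)-u^j_n(m')|+\sum_j|h_j(m)-h_j(m')|\,|u^j_n(m')|\leq(n+C)\,d(m,m')^{1/2}.
\]
It remains to note that $n+C\leq n(1+C/N)$.
\end{proof}

\subsection{The measure of a divergent series}

Let $\widehat X$ be the set of sequences $\xi=(\xi_n)$ with $\xi_n\in X_n$ and
\[
\|\xi\|:=\sup_N\|\xi_1+\dots+\xi_N\|<\infty .
\]
The group $G$ acts on $\widehat X$ coordinatewise. If $u$ is a multiple of a test function, then $\langle\xi,u\rangle:=\sum_n\langle\xi_n,u\rangle$ is a finite sum, and $|\langle\xi,u\rangle|\leq\|\xi\|$ for $u\in\TT$. For $h\in\HH(M)$, define
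\begin{equation}\label{eq:q}
q_{\xi,N}(h)=\sup_{u\in\TT_N}\langle\xi,hu\rangle,\qquad q_\xi(h)=\lim_{N\to\infty}q_{\xi,N}(h).
\end{equation}
The $q_{\xi,N}$ are seminorms that decrease with $N$, so $q_\xi$ is a seminorm. By Lemma~\ref{lem:patch}, $q_\xi(h)\leq\|h\|_\infty\|\xi\|$.

\begin{proposition}\label{prop:measure}
For every $\xi\in\widehat X$ there is a unique Radon measure $\nu_\xi$ on $M$ such that $\int h\,d\nu_\xi=q_\xi(h)$ for all nonnegative $h\in\HH(M)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\nu_\xi(M)\leq\|\xi\|$, and $\nu_{g\cdot\xi}=g_*\nu_\xi$ for all $g\in G$;
\item if $\sum_n\xi_n$ does not converge in $X$, then $\nu_\xi\neq0$;
\item if $M_0\subseteq M$ is closed and each $\xi_n$ lies in the closed span of $\{\delta_m\otimes e_n:m\in M_0\}$, then $\nu_\xi$ is carried by $M_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop $\xi$ from the notation in \eqref{eq:q}.

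\smallskip
\noindent\textbf{Claim 1.} The seminorm $q$ is additive on nonnegative functions.

Let $h,h'\geq0$ belong to $\HH(M)$, let $\eps>0$ and put $s=h+h'+\eps$. The functions $k=h/s$ and $k'=h'/s$ belong to $\HH(M)$, are nonnegative, and satisfy $k+k'\leq1$. Put $C=[k]+[k']$. For $u,u'\in\TT_N$, Lemma~\ref{lem:patch} gives
\[
\langle\xi,hu\rangle+\langle\xi,h'u'\rangle=\langle\xi,s(ku+k'u')\rangle\leq(1+C/N)\,q_N(s).
\]
Take suprema and let $N\to\infty$. We obtain
\[
q(h)+q(h')\leq q(s)\leq q(h+h')+\eps\|\xi\|.
\]
As $\eps$ is arbitrary and $q$ is subadditive, Claim~1 follows.

\smallskip
\noindent\textbf{Claim 2.} For all $r,\eps>0$ there is a finite $F\subseteq M$ with $q(1-\chi_{F,r})\leq\eps$.

Suppose that this fails for some $r$ and $\eps$. Fix an integer $N_1\geq3r^{-1/2}$ and put $F_0=\emptyset$. We construct finite sets $F_0\subseteq F_1\subseteq\cdots$, integers $N_1<N_2<\cdots$ and functions $u^j\in2\TT$ for $j\geq1$ such that
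\begin{enumerate}[label=(\roman*)]
\item $u^j_n=0$ unless $N_j<n\leq N_{j+1}$;
\item $u^j(m)=0$ if $\dist(m,F_{j-1})\leq r$ or $\dist(m,F_j)\geq r$;
\item $\langle\xi,u^j\rangle>\eps/2$.
\end{enumerate}
Assume that $F_{j-1}$ and $N_j$ have been chosen. Since $q_{N_j}\geq q$, there is $w\in\TT_{N_j}$ such that $v=(1-\chi_{F_{j-1},r})w$ satisfies $\langle\xi,v\rangle>\eps$. Choose $N_{j+1}>N_j$ with $w_n=0$ for all $n>N_{j+1}$, and put $x=\xi_1+\dots+\xi_{N_{j+1}}\in X$. Choose a finite sum $x'=\sum_i\delta_{m_i}\otimes y_i$ with $\|x-x'\|<\eps/8$. Let $F_j$ be $F_{j-1}$ together with the points $m_i$, and set
\[
u^j=\chi_{F_j,r/2}\,v .
\]
Then (i) and (ii) hold. Both $v$ and $u^j$ arise from $w$ by multiplication by a $[0,1]$-valued function of H\"older constant at most $3r^{-1/2}\leq N_j$. So both lie in $2\TT$, by Lemma~\ref{lem:patch}. They agree at the points $m_i$. Hence
\[
|\langle\xi,u^j-v\rangle|=|\langle x-x',u^j-v\rangle|\leq4\|x-x'\|<\eps/2,
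\]
which gives (iii).

By (ii), at each point of $M$ at most one of the $u^j$ is nonzero. By (i), in each coordinate at most one of them is nonzero. It follows that $u^1+\dots+u^k\in2\TT$ for every $k$. By (iii), $k\eps/2\leq2\|\xi\|$ for every $k$. This contradiction proves Claim~2.

\smallskip
By Claim~1, the restriction of $q$ to the nonnegative functions extends to a positive linear functional on $\HH(M)$. By Claim~2 and Lemma~\ref{lem:riesz}, this functional is given by a unique Radon measure $\nu_\xi$.

We have $\nu_\xi(M)=q(1)\leq\|\xi\|$. Invariance of $\TT_N$ gives $q_{g\cdot\xi}(h)=q_\xi(h\circ g)$. This proves (a).

If the series diverges, there are $\eps>0$ and arbitrarily large $N<N'$ such that $\|\sum_{N<n\leq N'}\xi_n\|>\eps$. Choose $u\in\TT$ witnessing this inequality. Differences of basis projections of $Y$ have norm at most $2$, so $\frac12\sum_{N<n\leq N'}u_ne_n^*\in\TT_N$. Thus $q_N(1)\geq\eps/2$ for arbitrarily large $N$, which proves (b).

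For (c), let $h=\min\{1,\dist(\cdot,M_0)\}$. Then $\langle\xi,hu\rangle=0$ for all $u\in\TT$, so $\int h\,d\nu_\xi=0$.
\end{proof}

\subsection{Equivariant operators into $X(M,Y)$}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $X=X(M,Y)$. It is separable if $M$ is, and it contains the required copy of $Y$ by Lemma~\ref{lem:space}(d). Suppose that $X$ fails the $G$-RNP, and let $T\colon L_1(\mu)\to X$ be a bounded equivariant operator that is not representable. We shall construct a $G$-measure on $M$.

Put $P_0=0$. By Lemma~\ref{lem:space}(c), each $(P_n-P_{n-1})T$ is represented by some $\varphi_n\colon\Omega\to X_n$. Then $\varphi_1+\dots+\varphi_N$ represents the equivariant operator $P_NT$, whose norm is at most $\|T\|$. After changing the $\varphi_n$ on a null set, we may assume that they are measurable with separable ranges, and that
\[
\varphi(\omega):=(\varphi_n(\omega))_n\in\widehat X,\qquad\|\varphi(\omega)\|\leq\|T\|\qquad(\omega\in\Omega).
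\]
If $\sum_n\varphi_n(\omega)$ converged almost everywhere, its sum would represent $T$, by dominated convergence. So the series diverges on a set of positive measure. By Proposition~\ref{prop:measure}(b), $\nu_{\varphi(\omega)}\neq0$ on that set. By Proposition~\ref{prop:measure}(c), all the measures $\nu_{\varphi(\omega)}$ are carried by a single separable closed set $M_0\subseteq M$.

Fix a nonnegative $h\in\HH(M)$. For $N<N'$, let $q_{\xi,N,N'}(h)$ be the supremum in \eqref{eq:q} restricted to those $u\in\TT_N$ with $u_n=0$ for $n>N'$. This is a continuous function of $\xi_1+\dots+\xi_{N'}$. It is bounded by $(\|h\|_\infty+[h])\|\xi\|$, by Lemma~\ref{lem:patch}. Furthermore
\[
q_\xi(h)=\lim_{N\to\infty}\lim_{N'\to\infty}q_{\xi,N,N'}(h).
\]
In particular, $\omega\mapsto q_{\varphi(\omega)}(h)$ is measurable. Apply Lemma~\ref{lem:change} to the operators $P_{N'}T$ and pass to the two limits by dominated convergence. This gives
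\begin{equation}\label{eq:equiv}
\int_\Omega(g\cdot f)\,q_{\varphi}(h)\,d\mu=\int_\Omega f\,q_{g\cdot\varphi}(h)\,d\mu=\int_\Omega f\,q_{\varphi}(h\circ g)\,d\mu
\end{equation}
for all $g\in G$ and $f\in L_1(\mu)$.

For nonnegative $f\in L_1(\mu)$, consider the positive linear functional
\[
\Lambda_f(h)=\int_\Omega f(\omega)\Big(\int_Mh\,d\nu_{\varphi(\omega)}\Big)d\mu(\omega),\qquad h\in\HH(M).
\]
Let $(F_k)$ be finite sets increasing to a dense subset of $M_0$. For each $r>0$ we have $\chi_{F_k,r}\to1$ pointwise on $M_0$, so $\Lambda_f(1-\chi_{F_k,r})\to0$ by dominated convergence. By Lemma~\ref{lem:riesz}, $\Lambda_f$ is a Radon measure on $M$. The assignment $f\mapsto\Lambda_f$ is additive and positively homogeneous. By Proposition~\ref{prop:measure}(a) and \eqref{eq:equiv},
\[
\|\Lambda_f-\Lambda_{f'}\|\leq\|T\|\,\|f-f'\|_1,\qquad g_*\Lambda_f=\Lambda_{g\cdot f}.
\]

Put $\nu=\Lambda_{\mathbf 1}$. This measure is nonzero, because $\nu_{\varphi(\omega)}\neq0$ on a set of positive measure. If $f$ is bounded, then $\Lambda_f\leq\|f\|_\infty\nu$. By approximation, $\Lambda_f\ll\nu$ for every nonnegative $f\in L_1(\mu)$. Hence
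\[
g_*\nu=\Lambda_{g\cdot\mathbf 1}\ll\nu\qquad(g\in G).
\]
Finally, $g\mapsto g_*\nu$ is norm-continuous because $g\mapsto g\cdot\mathbf 1$ is. Thus $\nu$ is a $G$-measure on $M$, contrary to the hypothesis.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{thm:main}
For a topological group $G$, the following are equivalent.
\begin{enumerate}
\item A $G$-Banach space has the $G$-RNP if and only if it has the RNP.
\item No $G$-Banach space with the $G$-RNP contains an isometric copy of $C[0,1]$.
\item $G$ has property $\QQ$.
\end{enumerate}
If $G$ is Polish, these are also equivalent to the following.
\begin{enumerate}[resume]
\item Every separable $G$-Banach space with the $G$-RNP has the RNP.
\item The left completion $\GL$ carries a quasi-invariant Borel probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $C[0,1]$ fails the RNP and has a monotone basis. So (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:negative}. Theorem~\ref{thm:positive} shows that (3) implies (1). For Polish $G$, conditions (3) and (5) are equivalent by Proposition~\ref{prop:polish}, and (1) trivially implies (4). If (5) fails, Theorem~\ref{thm:negative} with $M=\GL$ and $Y=C[0,1]$ shows that (4) fails.
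\end{proof}

\begin{remark}
The hypothesis on $M$ is exactly what the construction needs. Suppose that $Y$ fails the RNP. Then $X(M,Y)$ has the $G$-RNP if and only if $M$ carries no $G$-measure. Indeed, $m\mapsto(y\mapsto\delta_m\otimes y)$ is a continuous equivariant map from $M$ to $\Emb(Y,X(M,Y))$. So the ``only if'' part follows from Lemma~\ref{lem:basic}(a) and Proposition~\ref{prop:positive}.
\end{remark}

\section{Groups with and without property $\QQ$}\label{sec:groups}

\subsection{Locally compact groups and CLI groups}

A Polish group is \emph{CLI} if it has a compatible complete left-invariant metric, that is, if $\GL=G$; see \cite{Becker}. All abelian Polish groups are CLI.

\begin{proposition}\label{prop:lc}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A locally compact group has property $\QQ$ if and only if it is $\sigma$-compact.
\item A CLI Polish group has property $\QQ$ if and only if it is locally compact.
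\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $G$ is $\sigma$-compact. Multiply a left Haar measure by a strictly positive integrable function. The resulting Radon measure is quasi-invariant and has norm-continuous translates. Its image under an orbit map is a $G$-measure on any given $G$-metric space.

If $G$ is not $\sigma$-compact, it has an open $\sigma$-compact subgroup $H$, necessarily of uncountable index. A nonzero Radon measure on the discrete space $G/H$ is carried by a countable set, so it is not quasi-invariant.

(b) If $G=\GL$ carries a $G$-measure, then Lemma~\ref{lem:basic}(b) gives a compact $K\subseteq G$ such that $KK^{-1}$ is a neighbourhood of $1_G$. The converse follows from (a).
\end{proof}

Part (a) and Theorem~\ref{thm:main} recover the equivalence of the $G$-RNP and the RNP obtained in \cite[Section~6]{DDJR}. They also show that $\sigma$-compactness cannot be dropped there.

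\subsection{The classical large groups}

\begin{proposition}\label{prop:wot}
Let $Z$ be a separable infinite-dimensional $G$-Banach space. Suppose that every neighbourhood of $1_G$ contains a sequence that converges, in the weak operator topology, to a finite-rank operator on $Z$. Then $G$ fails property $\QQ$.
\end{proposition}

\begin{proof}
Suppose that $\Emb(Z,Z)$ carries a $G$-measure, and take $K$ and $U$ as in Lemma~\ref{lem:basic}(b). Choose $g_j\in U$ converging weakly to a finite-rank operator $R$, and $m_j\in K$ with $g_jm_j\in K$. Passing to a subsequence, we may assume that $m_j\to m$ and $g_jm_j\to m'$ in $K$. For every $z\in Z$,
\[
\|g_jmz-m'z\|\leq\|mz-m_jz\|+\|g_jm_jz-m'z\|\to0 .
\]
Hence $m'=Rm$ has finite rank. This is impossible for an isometric embedding of $Z$.
\end{proof}

\begin{corollary}\label{cor:classical}
Let $G$ be the group $S_\infty$ of permutations of $\N$, the group $\Aut([0,1],\lambda)$ of measure-preserving transformations, or $\Iso(L_p[0,1])$ with $1\leq p<\infty$, each with its usual Polish topology. Then some separable $G$-Banach space with the $G$-RNP contains $C[0,1]$ isometrically.
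\end{corollary}

\begin{proof}
Let $S_\infty$ act on $\ell_2$. Each neighbourhood of the identity contains the pointwise stabilizer of some $\{1,\dots,k\}$. For $j\geq1$, consider the permutation that exchanges the two consecutive blocks of length $j$ following $k$. These permutations converge weakly to the projection onto the first $k$ coordinates.

Let the other groups act on $L_p[0,1]$, with $p=2$ in the case of $\Aut([0,1],\lambda)$. For some $k$, a given neighbourhood of the identity contains all measure-preserving transformations that leave each dyadic interval of length $2^{-k}$ invariant. Choose such a transformation that is mixing on each of these intervals. Its powers converge weakly to the conditional expectation onto the corresponding finite algebra.

In all cases Proposition~\ref{prop:wot} applies. By Proposition~\ref{prop:polish}, $\GL$ carries no $G$-measure, and Theorem~\ref{thm:negative} finishes the proof.
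\end{proof}

\subsection{Non-Archimedean groups}

A Polish group is \emph{non-Archimedean} if it has a decreasing sequence of open subgroups $H_k$ that is a neighbourhood base at $1_G$. Then $\GL$ is the inverse limit of the countable discrete spaces $G/H_k$. For such groups, property $\QQ$ can be expressed without measures.

\begin{theorem}\label{thm:nonarch}
A non-Archimedean Polish group $G$ has property $\QQ$ if and only if some open subgroup of $G$ has a relatively compact orbit in $\GL$. There is a non-Archimedean Polish group with property $\QQ$ that is not locally compact.
\end{theorem}

\begin{proof}[Proof of the first assertion]
Suppose that $V$ is an open subgroup and that $\overline{Vx}$ is compact for some $x\in\GL$. As $V$ acts on this compact metric space by isometries, it preserves a probability measure $\nu_0$ on it. Let $(g_i)$ be representatives of the countably many cosets in $G/V$. Then $\sum_i2^{-i}(g_i)_*\nu_0$ is quasi-invariant, and Proposition~\ref{prop:polish} applies.

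Conversely, suppose that $G$ has property $\QQ$. Lemma~\ref{lem:basic}(b) gives a compact $K\subseteq\GL$ and an open subgroup $V$ such that $gK\cap K\neq\emptyset$ for all $g\in V$. Let $\pi_k\colon\GL\to G/H_k$ be the projections. Assume that no point of $K$ has a relatively compact $V$-orbit. Then $K$ is covered by the increasing sequence of open sets
\[
\{x\in\GL:\ V\pi_k(x)\text{ is infinite}\}.
\]
So for some $k$, every point of the finite set $A=\pi_k(K)$ has an infinite $V$-orbit. Neumann's separation lemma \cite{Neumann} says that if a group acts with no finite orbits, then each finite set has a translate disjoint from itself. Thus $gA\cap A=\emptyset$ for some $g\in V$. Then $gK\cap K=\emptyset$, a contradiction.
\end{proof}

The second assertion is witnessed by an infinite version of Thompson's group $V$.

\begin{example}\label{ex:thompson}
Let $D=\{0,1,2,\dots\}\times2^{\N}$. For $n\geq0$ and a finite binary word $w$, define the \emph{cone} $C(n,w)=\{(n,w\alpha):\alpha\in2^{\N}\}$. The \emph{canonical map} from $C(n,w)$ onto $C(n',w')$ sends $(n,w\alpha)$ to $(n',w'\alpha)$. Let $G$ be the group of homeomorphisms of $D$ that agree with a canonical map on some cone around each point. For $k\geq1$, let $H_k\leq G$ be the pointwise stabilizer of the compact set $D_k=\{0,\dots,k-1\}\times2^{\N}$.

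By compactness, the elements of $G$ have only countably many restrictions to $D_k$, so $H_k$ has countable index. Each conjugate of $H_k$ contains some $H_l$, and $\bigcap_kH_k=\{1_G\}$. So the $H_k$ are a neighbourhood base for a second countable group topology on $G$. If a sequence in $G$ and the sequence of its inverses are both eventually constant on every $D_k$, then their limits are mutually inverse elements of $G$. Hence $G$ is Polish and non-Archimedean. It is not locally compact. Indeed, $H_k$ contains all permutations of the cones $C(n,\emptyset)$ with $n\geq k$, so $H_{k+1}$ has infinite index in $H_k$.

Define $g_k\in G$ by the canonical maps
\begin{align*}
C(j,\emptyset)&\to C(0,1^j0)&&(0\leq j<k),\\
C(k,\emptyset)&\to C(0,1^k),\\
C(k+j,\emptyset)&\to C(j,\emptyset)&&(j\geq1).
\end{align*}
For $l\geq k$, the maps $g_k$ and $g_l$ agree on $D_k$, that is, $g_kH_k=g_lH_k$. So $(g_k)$ converges to a point $x\in\GL$. Since $g_kD_k\subseteq D_1$, every $h\in H_1$ satisfies $hg_kH_k=g_kH_k$ for all $k$. Thus the open subgroup $H_1$ fixes $x$. By the first assertion of Theorem~\ref{thm:nonarch}, $G$ has property $\QQ$.
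\end{example}

\section{Factorization of representable $G$-equivariant operators}\label{sec:LS}

Lewis and Stegall \cite{LS} proved that an operator on $L_1(\mu)$ is representable exactly when it factors through $\ell_1$. By \cite[Proposition~5.5]{DDJR}, the factorization cannot be made equivariant even for $G=O(2)$, because connected groups have no nontrivial continuous isometric actions on $\ell_1$. The spaces $\FF(M)$ provide a substitute that works for every group. When $M$ is a $G$-metric space, the rule $g\cdot\delta_m=\delta_{gm}$ makes $\FF(M)$ a $G$-Banach space.

\begin{theorem}\label{thm:LS}
Let $G$ be a topological group, $X$ a $G$-Banach space and $T\colon L_1(\mu)\to X$ a bounded equivariant operator. The following are equivalent.
\begin{enumerate}
\item $T$ is representable.
\item There is a separable $G$-metric space $M$ such that $T$ factors through $\FF(M)$ by bounded equivariant operators.
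\item $T$ factors by bounded equivariant operators through a $G$-Banach space with the RNP.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:AGPP} shows that (2) implies (3), and (3) clearly implies (1). Assume that $\mu\neq0$ and that $\varphi$ represents $T$. Let $M\subseteq X$ be the support of the distribution of $\varphi$. It is closed and separable, lies in the ball of radius $R=\|T\|$, and contains $\varphi(\omega)$ for almost every $\omega$. By \eqref{eq:sets} it is $G$-invariant. Define $S\colon L_1(\mu)\to\FF(M)$ by
\[
Sf=\int_\Omega f(\omega)\,\delta_{\varphi(\omega)}\,d\mu(\omega).
\]
This is a contraction. The functionals on $\FF(M)$ are the functions $h\in\HH(M)$. Applying Lemma~\ref{lem:change} to these functions, extended by zero outside $M$, shows that $S$ is equivariant.

If $x^*\in X^*$ has norm at most $1$, then $h=x^*|_M$ satisfies $\|h\|_\infty\leq R$ and $[h]\leq(2R)^{1/2}$. Hence $\delta_m\mapsto m$ extends to a bounded operator $\beta\colon\FF(M)\to X$. It is equivariant, and $T=\beta S$.
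\end{proof}

\section{Summary of the results}\label{sec:summary}

It is shown in \cite[Proposition~3.8]{DDJR} that weak $G$-dentability, meaning dentability of all bounded invariant sets, is equivalent to dentability and hence to the RNP. Theorem~\ref{thm:main} therefore also determines exactly when the $G$-RNP has that geometric description. For a topological group $G$ we have obtained the following diagram, whose last two entries refer to all $G$-Banach spaces.
\[
\boxed{\begin{gathered}\text{locally compact}\\[-3pt]\text{and $\sigma$-compact}\end{gathered}}
\Longrightarrow
\boxed{\text{property }\QQ}
\Longleftrightarrow
\boxed{\begin{gathered}G\text{-RNP}\\[-3pt]=\text{RNP}\end{gathered}}
\Longleftrightarrow
\boxed{\begin{gathered}G\text{-RNP}=\text{weak}\\[-3pt]G\text{-dentability}\end{gathered}}
\]
The first arrow can be reversed among locally compact groups and among CLI Polish groups, by Proposition~\ref{prop:lc}. It cannot be reversed among all Polish groups, by Example~\ref{ex:thompson}. The questions of \cite{DDJR} on the equivariant Bishop--Phelps and Krein--Milman properties are not addressed here.

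Our example of a Polish group with property $\QQ$ that is not locally compact relies on open subgroups. This suggests the first problem.

\begin{problem}
Is there a connected Polish group with property $\QQ$ that is not locally compact? Is there a description of property $\QQ$ for all Polish groups which, like Theorem~\ref{thm:nonarch}, does not mention measures?
\end{problem}

The second problem asks how close Theorem~\ref{thm:LS} can be brought to the classical statement.

\begin{problem}
For which groups $G$ can the intermediate $G$-Banach space in Theorem~\ref{thm:LS} always be chosen linearly isomorphic to $\ell_1$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AGPP}
R.~J. Aliaga, C.~Gartland, C.~Petitjean and A.~Proch\'azka,
\emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions},
Trans. Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{Apa}
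D.~Apatsidis,
\emph{Operators on the stopping time space},
Studia Math. \textbf{228} (2015), 235--258.

\bibitem{Becker}
H.~Becker,
\emph{Polish group actions: dichotomies and generalized elementary embeddings},
J. Amer. Math. Soc. \textbf{11} (1998), 397--449.

\bibitem{DDJR}
S.~Dantas, M.~Doucha, M.~Jung and T.~Raunig,
\emph{Group equivariant Radon--Nikod\'ym property and its characterizations},
arXiv preprint, 2025.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr.,
\emph{Vector Measures},
Mathematical Surveys 15, American Mathematical Society, Providence, RI, 1977.

\bibitem{Kalton}
N.~J. Kalton,
\emph{Spaces of Lipschitz and H\"older functions and their applications},
Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{LS}
D.~R. Lewis and C.~Stegall,
\emph{Banach spaces whose duals are isomorphic to $l_1(\Gamma)$},
J. Funct. Anal. \textbf{12} (1973), 177--187.

\bibitem{Mackey}
G.~W. Mackey,
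\emph{Borel structure in groups and their duals},
Trans. Amer. Math. Soc. \textbf{85} (1957), 134--165.

\bibitem{Neumann}
P.~M. Neumann,
\emph{The structure of finitary permutation groups},
Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\end{thebibliography}

\end{document}
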